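\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Chow stability without symmetry]{Asymptotically Chow polystable toric Fano manifolds without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

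\begin{abstract}
A symmetric toric Fano manifold is K\"ahler--Einstein, and its anticanonical polarization is asymptotically Chow polystable. Nill and Paffenholz showed that the first property does not imply symmetry, but their seven-dimensional example turned out to be asymptotically Chow unstable.

We show that the second property does not imply symmetry either. First, in every dimension $n\ge 55$, we construct a non-symmetric toric Fano manifold which is asymptotically Chow polystable. Second, we prove that every smooth projective toric variety is an invariant subvariety of an asymptotically Chow polystable toric Fano manifold whose automorphism group is connected and has a center of positive dimension.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
A \emph{toric Fano manifold} is a smooth projective complex toric variety $X$ whose anticanonical divisor $-K_X$ is ample. Let $T$ be its torus and $M\cong\Z^n$ the character lattice. The polytope $P\subset M_\R$ of $-K_X$ is \emph{monotone}: it is a smooth lattice polytope, and each facet is given by an inequality $y\ge-1$ with $y$ a primitive integral linear form. Here \emph{smooth} means that the primitive normals of the facets through any vertex form a basis of the dual lattice. Every monotone polytope arises in this way. We write $\Aut(P)$ for the group of linear automorphisms of $M$ which preserve $P$. Following Batyrev and Selivanova \cite{BS}, we call $X$ \emph{symmetric} if the origin is the only point of $M_\R$ fixed by $\Aut(P)$.

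Batyrev and Selivanova proved that symmetric toric Fano manifolds admit K\"ahler--Einstein metrics, and they asked whether the converse holds. By Wang and Zhu \cite{WZ}, such a metric exists exactly when the barycenter of $P$ is the origin. Nill and Paffenholz \cite{NP} examined the classification in low dimensions. They found that the converse holds up to dimension six, and that it has exactly one exception in dimension seven.

Symmetry gives much more than the vanishing of the barycenter. It forces all the \emph{lattice sums}
\[
    s_k(P)=\sum_{u\in kP\cap M}u,\qquad k=1,2,\dots,
\]
to vanish. These sums govern the obstructions to asymptotic Chow stability found by Mabuchi \cite{Ma04} and Futaki \cite{Fu04}; see \cite{FOS,Ono}. As a consequence, $(X,-K_X)$ is asymptotically Chow polystable whenever $X$ is symmetric. In contrast, Ono, Sano and Yotsutani \cite{OSY} proved that the seven-dimensional example of \cite{NP} is asymptotically Chow unstable. Since asymptotic Chow polystability forces the barycenter to vanish, it is equivalent to symmetry in dimensions at most seven. This leaves the following refinement of the question of Batyrev and Selivanova which, as far as we know, has remained open.

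\begin{question}\label{q:main}
Let $X$ be a toric Fano manifold such that $(X,-K_X)$ is asymptotically Chow polystable. Must $X$ be symmetric?
\end{question}

There are two obstacles to the construction of a counterexample.
\begin{enumerate}
    \item For a K\"ahler--Einstein metric, one has to solve one equation in each direction fixed by $\Aut(P)$, and this can happen by a numerical coincidence. But $s_k(P)$ is a polynomial in $k$ of degree up to $n+1$, so the number of equations grows with the dimension.
    \item Each dimension contains only finitely many monotone polytopes. One can gain parameters only by raising the dimension, which adds equations again.
\end{enumerate}

In this paper we answer Question~\ref{q:main} in the negative, by making all the lattice sums vanish for a single reason. We reduce $s_k(P)$ to the first moment of a polynomial weight on a centrally symmetric polytope. The weight has two factors. One is invariant under the rotations of a reflection group, but not under $-1$. The other is invariant under $-1$, but not under all rotations. Each factor destroys symmetries of the other. Nevertheless, the first moment vanishes as long as the degree of the second factor is small compared with the number of reflections.

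In Theorem~\ref{thm:55} we obtain in this way a counterexample in every dimension $n\ge55$. In Theorem~\ref{thm:connected} we remove every symmetry which does not come from the identity component of $\Aut(X)$. We also show that the resulting manifolds contain all smooth projective toric varieties as invariant subvarieties.

The ingredients have the following origins. The passage from lattice sums to stability is quoted from the literature in Section~\ref{sec:chow}. The polytopes of Section~\ref{sec:wedge} come from the wedge construction \cite{BBCG}, applied to a system which may contain redundant inequalities. They include the polytopes of toric Fano bundles over products of projective spaces, a class which also contains the seven-dimensional example of \cite{NP}. Averaging over a rotation group in order to control moments of low degree is the principle behind Sobolev's invariant cubature formulas \cite{So}.

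\section{Lattice sums and Chow stability}\label{sec:chow}
Let $X$ be a Fano manifold of dimension $n$. The pair $(X,-K_X)$ is \emph{asymptotically Chow polystable} if, for all sufficiently large $k$, the Chow form of the image of $X$ under $|-kK_X|$ has a closed orbit under $\SL(H^0(X,-kK_X))$. No other polarization will appear, so we also say this of $X$ itself.

Futaki \cite{Fu04} attached to the Todd polynomials characters $\mathcal F_{\Td^1},\dots,\mathcal F_{\Td^n}$ of the Lie algebra of $\Aut(X)$. Their vanishing is equivalent to that of the obstruction in \cite{Ma04}. We use the following known results.

\begin{theorem}\label{thm:known}
Let $X$ be a toric Fano manifold with monotone polytope $P$, and let $b(P)$ be the barycenter of $P$.
\begin{enumerate}
    \item \textup{(\cite{WZ}, \cite{Mat})} If $b(P)=0$, then $X$ admits a K\"ahler--Einstein metric, and hence $\Aut(X)$ is reductive.
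    \item \textup{(\cite{FOS}, \cite{Ono}; see also \cite{Fu12})} The characters $\mathcal F_{\Td^p}$ all vanish on the Lie algebra of $T$ if and only if $s_k(P)=k\,|kP\cap M|\,b(P)$ for all $k\ge1$.
    \item \textup{(\cite{Ma05}, \cite{Fu04})} If $X$ admits a K\"ahler--Einstein metric and all $\mathcal F_{\Td^p}$ vanish, then $X$ is asymptotically Chow polystable.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:criterion}
If $s_k(P)=0$ for all $k\ge1$, then $X$ is K\"ahler--Einstein and asymptotically Chow polystable, and $\Aut(X)$ is reductive.
\end{corollary}
\begin{proof}
The barycenter is the limit of $s_k(P)/(k\,|kP\cap M|)$, so it is zero. Thus (1) and (2) apply. A character of a reductive Lie algebra which vanishes on a Cartan subalgebra is zero, and $T$ is a maximal torus of $\Aut(X)$. Hence (3) applies as well.
\end{proof}

We also need the component group of $\Aut(X)$. The facets of $P$ correspond to the invariant prime divisors of $X$, and we call two facets \emph{equivalent} if these divisors are linearly equivalent. Explicitly, two distinct facets are equivalent exactly when there is $u\in M$ on which their primitive inner normals take the values $1$ and $-1$, while all other facet normals vanish.

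\begin{theorem}[{\cite[Corollary~4.7]{Cox}}]\label{thm:cox}
The group $\Aut(X)$ is a linear algebraic group with maximal torus $T$, and the quotient of the normalizer of $T$ by $T$ is $\Aut(P)$. The component group of $\Aut(X)$ is the quotient of $\Aut(P)$ by the product of the symmetric groups of the equivalence classes of facets.
\end{theorem}

\section{Wedges and their symmetries}\label{sec:wedge}
In this section we build a monotone polytope from a smooth polytope and a list of inequalities. We then compute its lattice sums and its automorphisms.

\begin{definition}
A \emph{wedge datum} $(S,E)$ consists of a smooth lattice polytope $S\subset\R^r$ with the origin in its interior, and a finite set $E$ of pairs $e=(\ell_e,j_e)$. Here $\ell_e$ is an integral linear form on $\R^r$, and $j_e$ is a positive integer called the \emph{multiplicity}. We require the following.
\begin{enumerate}[(W1)]
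    \item If $\ell\ge-j$ defines a facet of $S$ and $\ell$ is primitive, then $(\ell,j)\in E$. These are the \emph{facet pairs}.
    \item Every other pair $(\ell,j)\in E$ satisfies $j\ge2$ and $\ell>-j$ on $S$.
    \item For every nonzero $x\in\R^r$, there are at least three $e\in E$ with $\ell_e(x)\ne0$.
\end{enumerate}
\end{definition}

Given a wedge datum, introduce variables $y_{e,a}$ for $e\in E$ and $1\le a\le j_e$. The variables with the same $e$ form a \emph{block}. Put
\begin{align*}
    M&=\Bigl\{(x,y)\in\Z^r\times\prod_{e\in E}\Z^{j_e}\Bigm| \sum_{a=1}^{j_e}y_{e,a}=\ell_e(x)\text{ for all }e\in E\Bigr\},\\
    P(S,E)&=\{(x,y)\in M_\R\mid y_{e,a}\ge-1\text{ for all }e,a\}.
\end{align*}
The lattice $M$ has rank $n=r+\sum_e(j_e-1)$. Indeed, $x$ together with all but one of the variables in each block is a system of integral coordinates. By (W1) and (W2), the projection $\pi(x,y)=x$ maps $P(S,E)$ onto $S$, and its fibers are products of simplices, some of which may be points. The group $\mathfrak S=\prod_e\mathfrak S_{j_e}$ acts on $M$ by permuting the variables within the blocks, and it preserves $P(S,E)$. A point of $M_\R$ is fixed by $\mathfrak S$ exactly when $y_{e,a}=\ell_e(x)/j_e$ for all $e$ and $a$. Hence
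\begin{equation}\label{eq:fixed}
    \pi\colon (M_\R)^{\mathfrak S}\longrightarrow\R^r\quad\text{is an isomorphism.}
\end{equation}

\begin{proposition}\label{prop:monotone}
The polytope $P=P(S,E)$ is monotone of dimension $n$, and its facets are given by the inequalities $y_{e,a}\ge-1$. It has a face which is lattice isomorphic to $S$.
\end{proposition}
\begin{proof}
The origin satisfies all the inequalities strictly, so $\dim P=n$. Choose an index $c(e)$ in each block, and let $S_c$ be the face of $P$ on which $y_{e,a}=-1$ whenever $a\ne c(e)$. On this face $y_{e,c(e)}=\ell_e(x)+j_e-1$. Thus $\pi$ is a lattice isomorphism from $S_c$ onto $S$.

A vertex $(x,y)$ of $P$ is a vertex of its fiber, so it lies on some $S_c$. Therefore $x$ is a vertex of $S$, and $(x,y)\in M$. By (W2), the forms which equal $-1$ at this vertex are the $y_{e,a}$ with $a\ne c(e)$, and the $y_{e,c(e)}$ for the $r$ facet pairs $e$ whose facets contain $x$. For these $r$ pairs we may replace $y_{e,c(e)}$ by $\sum_a y_{e,a}=\ell_e$ without changing the group which the forms generate. These $r$ forms $\ell_e$ are a basis of $(\Z^r)^*$, because $S$ is smooth. Hence exactly $n$ inequalities are tight at the vertex, and their forms are a basis of the lattice dual to $M$.

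It follows that $P$ is smooth, and that each inequality which is tight at some vertex defines a facet of its own. Every inequality is tight at some vertex. If $j_e\ge2$, take $c(e)\ne a$. If $j_e=1$, then $e$ is a facet pair.
\end{proof}

We write $X(S,E)$ for the toric Fano manifold of $P(S,E)$. For a subset $E'\subset E$ and an integer $k\ge1$, define the polynomial
\begin{equation}\label{eq:weight}
    W_k^{E'}(x)=\prod_{e\in E'}\binom{\ell_e(x)+kj_e+j_e-1}{j_e-1}.
\end{equation}
The factor indexed by $e$ has degree $j_e-1$ as a polynomial in $\ell_e(x)$. Let $g\in\GL_r(\Z)$ act on pairs by $(\ell,j)\cdot g=(\ell\circ g,j)$. If $g$ preserves $E'$, then $W_k^{E'}\circ g=W_k^{E'}$.

\begin{lemma}\label{lem:sum}
We have $s_k(P(S,E))=0$ if and only if
\begin{equation}\label{eq:moment}
    \sum_{x\in kS\cap\Z^r}\lambda(x)\,W_k^E(x)=0\quad\text{for every linear form $\lambda$ on $\R^r$.}
\end{equation}
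\end{lemma}
\begin{proof}
Let $x\in kS\cap\Z^r$. The lattice points of $kP(S,E)$ over $x$ correspond to the ways of writing each $\ell_e(x)+kj_e$ as an ordered sum of the $j_e$ nonnegative integers $y_{e,a}+k$. There are $W_k^E(x)$ of them. Hence \eqref{eq:moment} says that the image of the lattice sum under $\pi$ is zero. The lattice sum is fixed by $\mathfrak S$, so \eqref{eq:fixed} finishes the proof.
\end{proof}

Let $G(E)$ be the group of all $g\in\GL_r(\Z)$ which preserve $E$.

\begin{proposition}\label{prop:aut}
Let $P=P(S,E)$ and $X=X(S,E)$. There is an exact sequence
\[
    1\longrightarrow\mathfrak S\longrightarrow\Aut(P)\longrightarrow G(E)\longrightarrow1.
\]
The component group of $\Aut(X)$ is $G(E)$, and $\pi$ identifies the fixed space of $\Aut(P)$ with the fixed space of $G(E)$ in $\R^r$.
\end{proposition}
\begin{proof}
We first show that the blocks are the equivalence classes of facets. Two facets in one block are equivalent, as one sees from a vector with $x=0$. Suppose that facets in two different blocks $e$ and $e'$ are equivalent, by means of $(x,y)\in M$. Then $\ell_e(x)=1$ and $\ell_{e'}(x)=-1$, and all other forms of $E$ vanish at $x$. This contradicts (W3).

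An element $\varphi\in\Aut(P)$ permutes the facet normals $y_{e,a}$ and respects equivalence. So it permutes the blocks, preserving their sizes, and it permutes the block sums $\ell_e\circ\pi$ accordingly. The forms $\ell_e$ generate $(\Z^r)^*$. Hence $\pi\circ\varphi=g\circ\pi$ for a unique $g\in\GL_r(\Z)$, and $g\in G(E)$. If $g=1$, then $\varphi$ preserves each block, since different blocks belong to different pairs. Thus the kernel is $\mathfrak S$. Conversely, $g\in G(E)$ is induced by $(x,y)\mapsto(gx,y')$, where $y'_{e,a}=y_{e\cdot g,a}$.

The last two assertions follow from Theorem~\ref{thm:cox} and \eqref{eq:fixed}.
\end{proof}

\section{Rotation groups and a counterexample}\label{sec:55}
By the previous section, we need a wedge datum which satisfies \eqref{eq:moment} for all $k$, although $G(E)$ fixes a nonzero vector. The following classical fact provides the cancellation.

\begin{lemma}\label{lem:rotation}
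Let $R$ be a finite real reflection group with $N$ reflections, and suppose that $-1\in R$. Let $H=\{g\in R\mid\det g=1\}$. Then every $H$-invariant polynomial $f$ of degree less than $N$ satisfies $f(-x)=f(x)$.
\end{lemma}
\begin{proof}
The subgroup $H$ has index two, so the polynomial $f-f\circ g$ is the same for all $g\in R\setminus H$. Taking each reflection in turn for $g$, we see that this polynomial vanishes on $N$ distinct hyperplanes. Its degree is less than $N$, so it is zero. Hence $f$ is invariant under all of $R$.
\end{proof}

For a polynomial $f$, write $f^H=\frac1{|H|}\sum_{h\in H}f\circ h$. If a finite set $\Omega$ and a function $W$ on it are $H$-invariant, then
\begin{equation}\label{eq:average}
    \sum_{x\in\Omega}f(x)W(x)=\sum_{x\in\Omega}f^H(x)W(x).
\end{equation}
Averaging does not raise the degree, and it takes odd polynomials to odd polynomials.

We now describe the example. Identify $\Z^3$ with the lattice
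\[
    \{(x_1,x_2,x_3,t)\in\Z^4\mid x_1+x_2+x_3=0\},
\]
and let $S$ be the hexagonal prism given by $|x_1|,|x_2|,|x_3|,|t|\le1$. It is the monotone polytope of $Y\times\CP^1$, where $Y$ is the del Pezzo surface of degree six. Its automorphism group $R=\Aut(S)$ consists of the $24$ maps
\[
    (x_1,x_2,x_3,t)\longmapsto(\varepsilon x_{\sigma(1)},\varepsilon x_{\sigma(2)},\varepsilon x_{\sigma(3)},\eta t),
    \qquad \sigma\in\mathfrak S_3,\quad\varepsilon,\eta\in\{\pm1\}.
\]
This is a reflection group which contains $-1$. It has seven reflections, namely the six reflections of the hexagon and $t\mapsto-t$. Its rotation subgroup $H$ is given by $\eta=\sgn\sigma$.

Let $E=E_0\cup E_1$, where
\begin{align*}
    E_0&=\{(\pm x_1,1),\ (\pm x_2,1),\ (\pm x_3,1),\ (\pm t,1),\ (\pm(x_1+t),3)\},\\
    E_1&=\{(2x_1-x_2+t,\,5)\cdot h\mid h\in H\}.
\end{align*}
The twelve forms $\pm(2x_i-x_j)$ with $i\ne j$ are distinct on the plane $x_1+x_2+x_3=0$. Therefore $2x_1-x_2+t$ has trivial stabilizer in $R$, and $|E_1|=12$.

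On $S$ we have $|x_1+t|\le2$ and $|2x_1-x_2+t|\le4$, so (W1) and (W2) hold. If some $x_i$ is nonzero, then at least two of them are, and four of the forms $\pm x_i$ do not vanish. If only $t$ is nonzero, then no form of $E_1$ vanishes. So (W3) holds, and $(S,E)$ is a wedge datum. The manifold $X(S,E)$ is a $(Y\times\CP^1)$-bundle over $(\CP^2)^2\times(\CP^4)^{12}$, of dimension
\[
    3+2\cdot2+12\cdot4=55.
\]

\begin{theorem}\label{thm:55}
For every $n\ge55$, there is a non-symmetric toric Fano manifold of dimension $n$ whose lattice sums all vanish. It is K\"ahler--Einstein and asymptotically Chow polystable.
\end{theorem}
\begin{proof}
We begin with the datum above. Fix $k\ge1$ and a linear form $\lambda$, and put $f=\lambda W_k^{E_0}$. The set $E_0$ is preserved by $-1$, so $W_k^{E_0}$ is even. By \eqref{eq:weight} it has degree $4$. Thus $f^H$ is an odd $H$-invariant polynomial of degree at most $5$. Since $5<7$, Lemma~\ref{lem:rotation} shows that $f^H$ is also even. Hence $f^H=0$. Both $kS\cap\Z^3$ and $W_k^{E_1}$ are $H$-invariant, so \eqref{eq:average} gives
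\[
    \sum_{kS\cap\Z^3}\lambda W_k^E=\sum_{kS\cap\Z^3}f\,W_k^{E_1}=\sum_{kS\cap\Z^3}f^H\,W_k^{E_1}=0.
\]
By Lemma~\ref{lem:sum} all lattice sums vanish, and Corollary~\ref{cor:criterion} applies.

Next let $g\in G(E)$. It preserves the pairs of multiplicity $1$, so $g\in R$. It preserves the set $E_1$ of pairs of multiplicity $5$. This set is an $H$-orbit inside a free $R$-orbit, so $g\in H$. Finally, $g$ takes $x_1+t$ to $\pm(x_1+t)$, which forces $\sigma(1)=1$ and $\varepsilon=\eta=\sgn\sigma$. Therefore the only nontrivial element of $G(E)$ is
\[
    (x_1,x_2,x_3,t)\longmapsto(-x_1,-x_3,-x_2,-t).
\]
It fixes $(0,1,-1,0)$. By Proposition~\ref{prop:aut}, $X(S,E)$ is not symmetric.

For $n>55$, add the pair $(0,n-54)$ to $E_0$. This raises the dimension to $n$, multiplies each $W_k^E$ by a constant, and does not change $G(E)$.
\end{proof}

\section{Connected automorphism groups}\label{sec:connected}
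The automorphism groups in Theorem~\ref{thm:55} still have two components. A larger reflection group allows an even factor of higher degree, and this leaves enough room to make $G(E)$ trivial. It also lets us include an arbitrary centrally symmetric smooth polytope in the construction. We first check that such polytopes have arbitrary smooth fans on their facets.

\begin{lemma}\label{lem:double}
Let $Z$ be a smooth projective toric variety of dimension $d$. There is a smooth lattice polytope $D=-D$ in $\R^{d+1}$ which has a facet whose normal fan is the fan of $Z$.
\end{lemma}
\begin{proof}
Choose a lattice polytope $Q=\{z\in\R^d\mid v_i(z)\ge-a_i\}$ whose normal fan is the fan of $Z$, where the $v_i$ are the primitive facet normals and $a_i>0$. Take a positive integer $b$ so large that $Q$ lies in the interior of $-(1+2b)Q$. Put
\[
    C=\{(z,s)\in\R^d\times\R\mid s\ge-1,\ v_i(z)\ge-a_i(1+b(s+1))\text{ for all }i\}.
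\]
Then $C\cap(-C)$ is a centrally symmetric rational polytope, and it coincides with $C$ near its facet $Q\times\{-1\}$. The normal cone at a vertex of this facet is generated by $s$ and the forms $v_i+ba_is$, where $v_i$ runs over the facet normals of $Q$ at that vertex. Such a cone is smooth. So the normal fan of $C\cap(-C)$ is projective and centrally symmetric, all its cones containing the ray of $s$ are smooth, and the quotient fan at this ray is the fan of $Z$.

The usual toric resolution refines this fan to a smooth projective fan by star subdivisions, without changing any smooth cone; see \cite[Theorem~11.1.9]{CLS}. No cone contains both a nonzero vector $v$ and $-v$. Hence the star subdivisions at $v$ and at $-v$ affect disjoint sets of cones and commute, and we can carry out the resolution in such pairs. The result is a smooth projective fan $\Sigma=-\Sigma$ with the same cones around the ray of $s$. If $D_1$ is a lattice polytope with normal fan $\Sigma$, then $D=D_1+(-D_1)$ has the required properties.
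\end{proof}

\begin{theorem}\label{thm:connected}
Let $Z$ be a smooth projective toric variety of dimension $d\ge0$. There is a toric Fano manifold $X$ with the following properties.
\begin{enumerate}
    \item $Z$ is isomorphic to a torus-invariant subvariety of $X$.
    \item All lattice sums of $X$ vanish. In particular, $X$ is K\"ahler--Einstein and asymptotically Chow polystable.
    \item $\Aut(X)$ is a connected reductive group whose center has dimension $d+7$, and $X$ is not symmetric.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $D$ as in Lemma~\ref{lem:double}, and dilate it so that all its facets have lattice distance greater than $16$ from the origin. Put $r=d+7$ and
\[
    S=[-1,1]^6\times D\subset\R^r,
\]
with coordinates $x_1,\dots,x_6$ on the cube and $x_7,\dots,x_r$ on $D$. Let $R$ be the group of signed permutations of $x_1,\dots,x_5$. As a reflection group on $\R^5$, it has $25$ reflections and contains $-1$. Its rotation subgroup $H$ does not contain $-1$, because $5$ is odd. We let $R$ act trivially on $x_6,\dots,x_r$.

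Let
\[
    E_1=\{(x_1+2x_2+3x_3+4x_4+5x_5,\,16)\cdot h\mid h\in H\},
\]
and let $E_0$ consist of the facet pairs of $S$ together with the pairs
\begin{align*}
    &(\pm(x_i+x_{i+1}),\,3)&&\text{for }1\le i\le5,\\
    &(\pm(x_i+x_{i+1}),\,b_i)&&\text{for }6\le i\le r-1,\\
    &(\pm x_i,\,c_i)&&\text{for }7\le i\le r.
\end{align*}
Here the integers $b_i$ and $c_i$ are pairwise distinct, larger than all the other multiplicities, and larger than the maxima of the corresponding forms on $S$. Put $E=E_0\cup E_1$. The forms of $E_1$ are at least $-15$ on $S$, and those of multiplicity $3$ are at least $-2$. So (W1) and (W2) hold. If a vector has two nonzero coordinates, then four of the forms $\pm x_i$ do not vanish on it. If its only nonzero coordinate is $x_i$, then neither $\pm x_i$ nor the sums of consecutive coordinates involving $x_i$ vanish. So (W3) holds. Let $X=X(S,E)$.

(1) The polytope $S$ has a face whose normal fan is the fan of $Z$. By Proposition~\ref{prop:monotone}, so does $P(S,E)$.

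(2) Write $x=(x',x'')$ with $x'=(x_1,\dots,x_5)$. Fix $k\ge1$ and a linear form $\lambda$, and put $f=\lambda W_k^{E_0}$. Since $S=-S$, the set $E_0$ is preserved by $-1$. Hence $f$ and $f^H$ are odd polynomials on $\R^r$.

The pairs of $E_0$ which involve $x'$ are facet pairs of multiplicity $1$ and the ten pairs of multiplicity $3$. Therefore $f$ and $f^H$ have degree at most $10\cdot2+1=21$ in $x'$. Since $21<25$, Lemma~\ref{lem:rotation}, applied for each fixed $x''$, gives $f^H(-x',x'')=f^H(x',x'')$. As $f^H$ is odd, we conclude that
\[
    f^H(x',-x'')=-f^H(x',x'').
\]
The map $(x',x'')\mapsto(x',-x'')$ preserves $kS\cap\Z^r$. It also preserves $W_k^{E_1}$, which depends only on $x'$. Using \eqref{eq:average}, we obtain
\[
    \sum_{kS\cap\Z^r}\lambda W_k^E=\sum_{kS\cap\Z^r}f^H\,W_k^{E_1}=0.
\]
Now apply Lemma~\ref{lem:sum} and Corollary~\ref{cor:criterion}.

(3) Let $g\in G(E)$. The pairs of multiplicity $1$ show that $g$ permutes $x_1,\dots,x_6$ up to signs. The pairs of multiplicity $c_i$ show that $x_i\circ g=\pm x_i$ for $i\ge7$. The pairs of multiplicity $b_i$ then give one sign $\varepsilon$ such that $x_i\circ g=\varepsilon x_i$ for all $i\ge6$.

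Among the forms of multiplicity $3$, only $\pm(x_5+x_6)$ involve $x_6$. Hence $x_5\circ g=\varepsilon x_5$. Continuing with $x_4+x_5,\dots,x_1+x_2$, we find that $g=\varepsilon\cdot\mathrm{id}$. Finally, $E_1$ is the set of all pairs of multiplicity $16$, and it is an $H$-orbit inside a free $R$-orbit. Since $-1\notin H$, the map $-\mathrm{id}$ does not preserve $E_1$. Thus $G(E)$ is trivial.

By Proposition~\ref{prop:aut}, $\Aut(X)$ is connected and the fixed space of $\Aut(P(S,E))$ has dimension $r$. In particular, $X$ is not symmetric. The group $\Aut(X)$ is reductive by Corollary~\ref{cor:criterion}, and its Weyl group is $\Aut(P(S,E))$ by Theorem~\ref{thm:cox}. The center of a connected reductive group has the same dimension as the fixed space of its Weyl group, so it has dimension $r=d+7$.
\end{proof}

\begin{remark}
Rubinstein, Tian and Zhang \cite{RTZ} showed that the quantized stability thresholds of a toric Fano manifold are
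\[
    \delta_k(-K_X)=\min_y\frac1{1+y(b_k)},\qquad b_k=\frac{s_k(P)}{k\,|kP\cap M|},
\]
where $y$ runs over the primitive inner facet normals of $P$. Hence the manifolds of Theorems~\ref{thm:55} and~\ref{thm:connected} satisfy $\delta_k(-K_X)=1$ for every $k\ge1$. So the whole sequence of these thresholds does not detect symmetry either.
\end{remark}

We do not claim that the dimension in Theorem~\ref{thm:55} is optimal. By \cite{NP} and \cite{OSY}, the smallest dimension of a counterexample to Question~\ref{q:main} is at least $8$, and we have shown that it is at most $55$.

\begin{question}
What is the smallest dimension of a non-symmetric, asymptotically Chow polystable toric Fano manifold? Is there such a manifold with $\Aut(X)=T$?
\end{question}

\end{document}
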